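\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathsf D}
\newcommand{\Le}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Solving polynomial systems at a cost independent of the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Math. Subj. Class.: 65H10, 68Q25, 65Y20, 32U40}

\section{Introduction}

Let $f=(f_1,\ldots,f_n)$ be a sequence of non-zero homogeneous polynomials in $\C[X_0,\ldots,X_n]$, of degrees $d_1,\ldots,d_n\ge1$, and let $V(f)\subseteq\PP^n$ be its zero set. When $V(f)$ is finite, it has $d_1\cdots d_n$ points counted with multiplicity. We write $\mu_f$ for the uniform probability measure on these points. The polynomials are given by black boxes that evaluate them, for instance by a straight-line program of length $L$, in which case their degrees may be as large as $2^L$. The task is to approximate one point of $V(f)$.

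Castro, H\"agele, Morais and Pardo \cite{CHMP} compare two approaches to solving. The cost of Kronecker's approach is polynomial in the geometric degree of the system, which is typically exponential in $L$. Newton's approach only has to produce an approximate zero, and they relate the bit length of this output to the {\em logarithm} of Smale's quantity $\gamma$. This suggests a target: to solve at a cost polynomial in the length of the program and in the number of digits of the output.

The solution of Smale's 17th problem \cite{BP,BC,La17} gives an average cost polynomial in the dense size of the system. Lairez \cite{La20} then introduced the {\em rigid model}, in which arbitrary hypersurfaces are put in random position by independent unitary matrices. In that model B\"urgisser, Cucker and Lairez \cite{BCL} solve square-free black box systems, with failure probability $\eta$, at average cost
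\begin{equation}\label{bcl}
(nd)^{O(1)}\,L\,\bigl(\Gamma\log\Gamma+\log\log\eta^{-1}\bigr).
\end{equation}
Here $d=\max d_i$ and $\Gamma$ is a quadratic mean of $\gamma$ over the hypersurfaces. They bound $\Gamma$ for Gaussian branching programs, and Waring systems are treated in \cite{JLR}. For univariate black boxes see \cite{IP}. For general programs, however, $d$ can be exponential and $\Gamma$ doubly exponential in $L$.

We show that a zero can be approximated with no dependence on either quantity. Our hypotheses are more general than the rigid model. Let $\omega$ be the Fubini--Study form, normalized by $\int\omega^n=1$, and let $[f_i=0]$ be the current of integration on the divisor of $f_i$.

\begin{itemize}
\item[$i)$] The $f_i$ are independent random forms of fixed degrees.
\item[$ii)$] Their zeros have bounded mean density: $\E[f_i=0]\le B\,d_i\,\omega$ for some $B\ge1$.
\end{itemize}
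An important special case is the following.
\begin{itemize}
\item[$iii)$] The law of each $f_i$ is invariant under unitary changes of variables.
\end{itemize}
Indeed, $iii)$ implies $ii)$ with $B=1$, since an invariant $(1,1)$-current is a multiple of $\omega$. A Gaussian perturbation of size $\tau$ of the coordinates of an arbitrary form satisfies $ii)$ with $B=\tau^{-2}+n+1$ (Corollary~\ref{smoothed}).

We count at unit cost the arithmetic operations, comparisons, square roots, logarithms, sines and cosines of real numbers, and the drawing of uniform or Gaussian variables. Distances in $\PP^n$ are angles between lines.

\begin{theorem}[Degree-free solving]\label{main}
There are an absolute constant $C$ and a randomized algorithm with the following properties. Let $0<\varepsilon,\eta\le1/4$, and put
$$T:=\left(\frac{nB\log(1/\varepsilon)}{\eta}\right)^{C}.$$
Assume $i)$ and $ii)$. Then $V(f)$ is almost surely finite.
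\begin{itemize}
\item[a)] Given $n,B,\varepsilon,\eta$, the algorithm makes at most $T$ evaluations of the $f_i$ and returns a point $x\in\PP^n$. This point can be coupled with a zero $\zeta$, whose law given $f$ is $\mu_f$, so that
$$\operatorname{Prob}\{\dist(x,\zeta)>\varepsilon\}\le\eta .$$
\item[b)] Under $iii)$ it can be run with at most $T$ further operations. In general, $2^nT$ further operations suffice.
\end{itemize}
\end{theorem}

The probability refers both to the input and to the algorithm. No degree, height or condition number occurs in $T$. The hypersurfaces may be singular, reducible or non-reduced, and the algorithm is not told their degrees.

Some limits should be stated at once. The exponent $C$ is large. The output is not certified, and the dependence on $\eta$ is worse than in \eqref{bcl}. We count operations on real numbers, not bit operations. We do not obtain a cost polynomial in $\log(1/\varepsilon)$ for worst-case systems.

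The algorithm follows no individual solution path. It transports a probability density, which becomes concentrated on the zeros. The argument and its consequences fall into four parts.

\begin{enumerate}
\item Lelong's approach to solving. We smooth the functions $\log|f_i|$ and obtain densities that join the uniform measure to $\mu_f$, together with an explicit flux.
\item Jensen's approach to evaluation. We estimate the smoothed Hessians from few values of $|f_i|$.
\item Markov's approach to solving. We realize the flux by a random walk.
\item Application. We treat straight-line programs, and we replace $\Gamma$ by $\log\Gamma$ in the cost of an approximate zero in Smale's sense.
\end{enumerate}

\section{Lelong's approach to solving}

This section uses three known ideas: the smoothing of currents by random automorphisms (cf. \cite{DS}), the formula for the expected zeros of independent sections \cite{SZ}, and Moser's method of moving a volume form \cite{Mo}. What we need from them is a set of estimates in which the degrees do not appear.

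Put $N:=n+1$ and $t_0:=32nN/\eta^2$. We write $a\lesssim b$ for $a\le (nB/\eta)^{c}\,b$ with an absolute constant $c$. Functions on $\PP^n$ are viewed as functions on the unit sphere $\Sp\subset\C^N$. Integrals with no stated domain, and the norm $\|\cdot\|_1$, refer to the uniform probability measure $\sigma$.

Let $\D$ be the mixed discriminant, that is, the symmetric $n$-linear function of Hermitian forms on an $n$-dimensional Hermitian space with $\D(H,\ldots,H)=\det H$. For complex linear forms $a,b$, let $a\odot b$ be the Hermitian form $v\mapsto\re\bigl(a(v)\overline{b(v)}\bigr)$. Then
\begin{equation}\label{rankone}
n!\,\D(a\odot b,\,r_2\odot r_2,\ldots,r_n\odot r_n)
=\re\Bigl(\det(a,r_2,\ldots,r_n)\,\overline{\det(b,r_2,\ldots,r_n)}\Bigr).
\end{equation}
Hence $\D\ge0$ on positive semidefinite forms. Expanding $R_i=\frac12(P_i+R_i)-\frac12(P_i-R_i)$ gives
\begin{equation}\label{mono}
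|\D(R_1,\ldots,R_n)|\le\D(P_1,\ldots,P_n)\qquad\text{if }-P_i\le R_i\le P_i .
\end{equation}

Put $\ell(x):=\log\|x\|^2$ and $dd^c:=\frac{i}{2\pi}\partial\bar\partial$, so that $\omega=dd^c\ell$. At $x\in\Sp$, let $\Le U$ be the restriction to $x^\perp$ of the complex Hessian of a function $U$. Thus $\Le\ell=I$. If each $U_i-\ell$ is a smooth function on $\PP^n$, then
\begin{equation}\label{mass}
dd^cU_1\wedge\cdots\wedge dd^cU_n=\D(\Le U_1,\ldots,\Le U_n)\,\sigma,
\qquad \int\D(\Le U_1,\ldots,\Le U_n)=1,
\end{equation}
the second identity being a consequence of Stokes' theorem.

Consider one equation, drop its index, and set $u:=\frac1d\log|f|^2$. This function is plurisubharmonic, and $dd^cu=[f=0]/d$ by the Poincar\'e--Lelong formula. Let $z\in\C^N$ and $G\in\C^{N\times N}$ have independent standard complex Gaussian entries, with $\E|z_j|^2=1$. Let $k_t$ and $p_t$ be the densities of $\sqrt t\,z$ and $\sqrt t\,G$. For $t>0$ define
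$$u_t:=k_t*u,\qquad Q_t:=(\partial_j\bar\partial_k u_t)_{j,k},\qquad m_t:=\tr Q_t=\partial_tu_t>0,$$
$$U_t(x):=\E_G\,u\bigl((I+\sqrt t\,G)x\bigr)=u_{t\|x\|^2}(x).$$
The function $U_t$ is plurisubharmonic, and $U_t-\ell$ is smooth on $\PP^n$. On $\Sp$, the chain rule gives
\begin{equation}\label{HM}
H_t:=\Le U_t=Q_t|_{x^\perp}+t\,m_t\,I,\qquad M_t:=\partial_tU_t=m_t .
\end{equation}
Finally, let $\mathcal A(x,R)\in[0,\infty]$ be the mean of $u$ on the ball of centre $x$ and radius $R$, minus $u(x)$. It is non-decreasing in $R$.

\begin{lemma}[Mean bounds]\label{mean}
For $\|x\|\ge1/2$ and all $t,R>0$,
$$\E\,m_t(x)\le4nB,\qquad \E\,\mathcal A(x,R)\le4BR^2 .$$
\end{lemma}

\begin{proof}
Both quantities are integrals of non-negative kernels against the measure $\Delta u$, the second by the Riesz formula. By $ii)$, their expectations are at most $B$ times their values for $u=\ell$. Now $\sum_j\partial_j\bar\partial_j\ell=n\|x\|^{-2}$ is superharmonic, which gives the first bound. By concavity of the logarithm, the mean of $\ell$ on the ball is at most $\log(\|x\|^2+R^2)$, which gives the second.
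\end{proof}

In particular, $f_i$ vanishes at a given point with probability zero. By independence, it almost surely vanishes on no component of $V(f_1,\ldots,f_{i-1})$. Hence $V(f)$ is almost surely finite.

A skew-Hermitian matrix $Y$ acts on functions by $Y\varphi(x):=\frac{d}{ds}\varphi(e^{sY}x)|_{s=0}$. For a real function $\varphi$ on $\PP^n$, let $\partial\varphi$ be the complex linear form on $x^\perp$ with $d\varphi=2\re\partial\varphi$. Put $t^+:=(1+N^{-2})t$.

\begin{lemma}[Derivative bounds]\label{env}
Let $t\le t_0$ and $\|Y\|\le1$. For every form $f$, the following hold pointwise.
\begin{itemize}
\item[a)] $\|\nabla^jm_t\|\lesssim t^{-j/2}\,m_{t^+}$ for $j\le3$.
\item[b)] $\pm\Le(Y^j\partial_t^lU_t)\lesssim t^{-j/2-l}\,H_{t^+}$ for $j+l\le2$.
\item[c)] $\partial M_t\odot\partial M_t\lesssim t^{-1}M_{t^+}\,H_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $k_t(w)/k_{t^+}(w)$ and $p_t(w)/p_{t^+}(w)$ are at most $\exp\bigl(1-\frac{\|w\|^2}{(N^2+1)t}\bigr)$. Therefore a bounded power of $1+\|w\|/\sqrt t$, multiplied by $k_t$ or $p_t$, is $\lesssim k_{t^+}$ or $\lesssim p_{t^+}$ respectively. Since $m_t$ is the convolution of $k_t$ with a positive measure, a) follows.

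The matrix $(I+\sqrt tG)e^{sY}$ has the law of $e^{sY}+\sqrt tG$. Hence
$$Y^j\partial_t^lU_t(x)=\int_{\C^{N\times N}}q(A)\,u(Ax)\,dA,\qquad q(A):=\partial_s^j\partial_t^l\,p_t(A-e^{sY})\big|_{s=0}.$$
We have $|q(A)|\le c\,p_{t^+}(A-I)$ with $c\lesssim t^{-j/2-l}$. So $cU_{t^+}\mp Y^j\partial_t^lU_t$ is an integral of the plurisubharmonic functions $u\circ A$ with non-negative weights. This proves b).

Let $Q$ be the complex Hessian of $u$, a measure with positive semidefinite values. For $v\perp x$, commuting derivatives gives
$$\partial M_t(v)=\sum_k\partial_k\bigl(\partial_v\bar\partial_ku_t\bigr)(x)=-\frac1t\int_{\C^N}k_t(x-y)\,Q(dy)(v,x-y).$$
By the Cauchy--Schwarz inequality, its squared modulus is at most
$$t^{-2}\,Q_t(v,v)\int_{\C^N}\|x-y\|^2k_t(x-y)\tr Q(dy)\lesssim t^{-1}Q_t(v,v)\,m_{t^+}.$$
As $Q_t(v,v)\le H_t(v,v)$, this proves c).
\end{proof}

We now restore the index $i$ of the equation. The density to be transported is
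$$\rho_t:=\D(H_{1,t},\ldots,H_{n,t})>0,\qquad \int\rho_t=1 .$$

\begin{proposition}[The two ends]\label{ends}
Fix $f$ with $V(f)$ finite. Then $\|\rho_{t_0}-1\|_1\le\eta/4$, and $\rho_t\sigma\to\mu_f$ weakly as $t\to0$.
\end{proposition}

\begin{proof}
Let $A_i=I+\sqrt tG_i$ be independent, and put $f\circ A:=(f_i\circ A_i)_i$. We claim that
\begin{equation}\label{expected}
\rho_t\,\sigma=\E_A\,\mu_{f\circ A}.
\end{equation}
Almost surely the divisors of the $f_i\circ A_i$ meet properly. Let $Z_k$ be the intersection cycle of the first $k$ of them, divided by $d_1\cdots d_k$. For a smooth function $\varphi$, put $\Theta_k:=\varphi\,dd^cU_{k+1,t}\wedge\cdots\wedge dd^cU_{n,t}$. The Poincar\'e--Lelong formula on $Z_{k-1}$ reads
$$\int_{Z_k}\Theta_k=\int_{Z_{k-1}}\omega\wedge\Theta_k+\int_{Z_{k-1}}(u_k\circ A_k-\ell)\,dd^c\Theta_k .$$
Average over $A_k$. Fubini's theorem applies because $\E_{A_k}|u_k(A_kx)|$ is bounded on $\Sp$. The right side becomes $\int_{Z_{k-1}}\Theta_{k-1}$. Descending from $k=n$ to $k=1$ proves \eqref{expected}.

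The zero cycle of a system varies continuously near a system with finitely many zeros. So \eqref{expected} gives the limit at $t=0$.

The zeros do not change if $A_i$ is replaced by $t^{-1/2}I+G_i$. By Pinsker's inequality, the joint law of these matrices is within $\sqrt{2nN/t}$ in $L^1$ of that of the $G_i$. The measure $\E_G\,\mu_{f\circ G}$ is unitarily invariant, hence equal to $\sigma$. Taking $t=t_0$ finishes the proof.
\end{proof}

Let $Y_1,\ldots,Y_{N^2}$ be the standard Frobenius-orthonormal basis of the real space of skew-Hermitian matrices. Put $\theta_a(v):=\langle v,Y_ax\rangle$, a linear form of norm at most $1$ on $x^\perp$. For $v\perp x$, the skew-Hermitian part of $vx^*$ is $\sum_a\re\theta_a(v)\,Y_a$, and it maps $x$ to $v/2$. It follows that
\begin{equation}\label{frame}
\partial\varphi=\sum_a(Y_a\varphi)\,\theta_a .
\end{equation}
Write $\D_i(R)$ for the mixed discriminant of $H_{1,t},\ldots,H_{n,t}$ with the $i$-th entry replaced by $R$. Define the {\em flux}
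$$J_{a,t}:=\sum_{i=1}^n\D_i(\theta_a\odot\partial M_{i,t}).$$
Let $W$ denote the Wasserstein distance of order one on $\PP^n$.

\begin{theorem}[Transport Theorem]\label{transport}
We have $\partial_t\rho_t=\sum_aY_aJ_{a,t}$. Under $i)$ and $ii)$, for $0<t\le t_0$,
$$\|\partial_t^2\rho_t\|_1\lesssim t^{-2},\qquad \E\|Y_a^2J_{a,t}\|_1\lesssim t^{-3/2},\qquad \E\int\frac{J_{a,t}^2}{\rho_t}\lesssim t^{-1},$$
and $\E\,W(\rho_t\sigma,\mu_f)\lesssim\sqrt t$.
\end{theorem}

\begin{proof}
The forms $dd^cU_{j,t}$ are closed. So Stokes' theorem and \eqref{frame} give
$$\int\varphi\,\partial_t\rho_t=\sum_i\int\varphi\,\D_i(\Le M_{i,t})=-\sum_i\int\D_i(\partial\varphi\odot\partial M_{i,t})=-\sum_a\int(Y_a\varphi)J_{a,t}.$$
The flow of $Y_a$ preserves $\sigma$, and the identity follows.

By Leibniz' rule, $\partial_t^2\rho_t$ is a sum of $n^2$ mixed discriminants, each with at most two differentiated entries. Bound those entries by Lemma~\ref{env}\,b) and leave the others unchanged. Then \eqref{mono} and \eqref{mass} give the first estimate.

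For arbitrary times $t_1,\ldots,t_n$, independence, Lemma~\ref{mean} and \eqref{mass} give
\begin{equation}\label{key}
\E\int M_{i,t_i}\;\D\bigl(I,(H_{j,t_j})_{j\ne i}\bigr)\le4nB .
\end{equation}
Since $e^{sY_a}$ commutes with $Y_a$, composing $J_{a,t}$ with $e^{sY_a}$ amounts to composing every $U_{j,t}$ and $M_{i,t}$ with $e^{sY_a}$. Hence $Y_a^2J_{a,t}$ is a sum of $n^3$ terms of the form
$$\D\bigl(\theta_a\odot\partial Y_a^{e_i}M_{i,t},\ (\Le Y_a^{e_j}U_{j,t})_{j\ne i}\bigr),\qquad e_1+\cdots+e_n=2 .$$
By Lemma~\ref{env}\,a), b) and \eqref{mono}, each is in modulus $\lesssim t^{-3/2}$ times an integrand of \eqref{key}, with all $t_j\in\{t,t^+\}$. This gives the second estimate.

The real bilinear form $(a,b)\mapsto\D_i(a\odot b)$ is positive semidefinite. With Lemma~\ref{env}\,c), we obtain
$$\D_i(\theta_a\odot\partial M_{i,t})^2\le\D_i(\theta_a\odot\theta_a)\,\D_i(\partial M_{i,t}\odot\partial M_{i,t})\lesssim\D_i(I)\,t^{-1}M_{i,t^+}\,\rho_t .$$
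Now \eqref{key} gives the third estimate.

That estimate implies $\E\|J_{a,t}\|_1\lesssim t^{-1/2}$. A smooth $1$-Lipschitz function $\varphi$ has $|Y_a\varphi|\le1$. So Proposition~\ref{ends} and Kantorovich duality give $W(\rho_t\sigma,\mu_f)\le\sum_a\int_0^t\|J_{a,s}\|_1\,ds$, and the last estimate follows.
\end{proof}

\section{Jensen's approach to evaluation}

We need $H_t$ and $\partial M_t$ for $t$ as small as about $\varepsilon^2$. A direct Monte Carlo estimate of the convolution would cost a power of $1/t$. The remedy is to average first over circles. This removes the pluriharmonic part of $u$ and, by Jensen's formula, leaves a non-negative quantity of mean size about $t$. The quadrature identity used below is the one behind Graeffe's root-squaring method.

\begin{proposition}[Local estimates]\label{estimate}
Let $f$ be a random form satisfying $ii)$. Let $x\in\Sp$, $t\le t_0$ and $0<\delta<1$. One can compute a random positive semidefinite form $\widehat H$ and a random linear form $\widehat b$ on $x^\perp$ such that
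$$\E\|\widehat H-H_t(x)\|\le\delta,\qquad \E\|\widehat b-\sqrt t\,\partial M_t(x)\|\le\delta .$$
The number of evaluations and operations is polynomial in $nB/\eta$, $1/\delta$ and $\log(2t_0/t)$. Under $iii)$, the law of $\widehat H$ is invariant under the unitary group of $x^\perp$.
\end{proposition}

The expectations are taken over $f$ as well as over the random choices.

\begin{proof}
We first estimate $Q_t(x)$ at any fixed point with $\|x\|\ge1/2$. Almost surely $f(x)\ne0$. For $w\in\C^N$ put
$$\alpha(w):=\frac1{2\pi}\int_0^{2\pi}u(x+e^{i\vartheta}w)\,d\vartheta-u(x),\qquad
\alpha_K(w):=\frac1K\sum_{k=1}^Ku(x+e^{2\pi ik/K}w)-u(x).$$
Let $P(z)$ be the form $v\mapsto|\langle v,z\rangle|^2-\|v\|^2$. Differentiating the Gaussian kernel gives $Q_t(x)=t^{-1}\E_z[u(x+\sqrt tz)P(z)]$. Since $P$ has mean zero and $P(e^{i\vartheta}z)=P(z)$,
$$Q_t(x)=t^{-1}\,\E_z\bigl[\alpha(\sqrt t\,z)P(z)\bigr].$$
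Draw independent $z_1,\ldots,z_m$ and set
$$\widehat Q:=\frac1{mt}\sum_{r=1}^m\alpha_K(\sqrt t\,z_r)P(z_r).$$
This uses $mK+1$ evaluations. On the null event that one of them is zero, set $\widehat Q:=0$. We claim that, in Frobenius norm,
\begin{equation}\label{Qerror}
\E\|\widehat Q-Q_t(x)\|_F\lesssim m^{-1/2}+K^{-1}+2^{-K}/t .
\end{equation}

{\em Size of $\alpha$.} The function $\alpha$ is subharmonic on $\C^N$. It is non-negative because $u$ is plurisubharmonic. Bound $\alpha(w)$ by its mean on the ball of centre $w$ and radius $N\|w\|$. Enlarge this ball to the ball of centre $0$ and radius $(N+1)\|w\|$. The ratio of volumes is $(1+1/N)^{2N}\le e^2$, so
\begin{equation}\label{sup}
0\le\alpha(w)\le e^2\,\mathcal A\bigl(x,(N+1)\|w\|\bigr).
\end{equation}

{\em Sampling error.} Suppose first that $\widehat Q$ is formed with $\alpha$ in place of $\alpha_K$. For fixed $f$, its mean error is at most $m^{-1/2}t^{-1}\bigl(\E_z\,\alpha(\sqrt tz)^2\|P(z)\|_F^2\bigr)^{1/2}$. Split according to $k-1\le\|z\|<k$. By \eqref{sup}, the square root is at most
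$$e^2\sum_{k\ge1}\mathcal A\bigl(x,(N+1)k\sqrt t\bigr)\,(k^2+N)\,\operatorname{Prob}\{\|z\|\ge k-1\}^{1/2}.$$
By Lemma~\ref{mean} and the Gaussian tail bound, the expectation of this sum over $f$ is $\lesssim t$. This gives the first term of \eqref{Qerror}.

{\em Quadrature error.} Write $f(x+\lambda w)/f(x)=\prod_{j=1}^d(1-\lambda\beta_j)$, allowing $\beta_j=0$. Then
$$\alpha(w)=\frac2d\sum_j\log^+|\beta_j|,\qquad \alpha_K(w)-\alpha(w)=\frac2{dK}\sum_j\log|1-c_j^K|,$$
where $c_j=\beta_j$ if $|\beta_j|\le1$ and $c_j=1/\beta_j$ otherwise. For $0\le r\le1$, Parseval's identity shows that $\log|1-re^{i\vartheta}|$ has quadratic mean at most $r$. Moreover, the proportion of indices with $|\beta_j|\ge1/2$ is at most $\alpha(4w)$. Therefore
$$\frac1{2\pi}\int_0^{2\pi}|\alpha_K-\alpha|(e^{i\vartheta}w)\,d\vartheta\le\frac2{dK}\sum_j|c_j|^K\le\frac2K\bigl(\alpha(4w)+2^{-K}\bigr).$$
Take $w=\sqrt tz$, multiply by $t^{-1}\|P(z)\|_F$, and average over $z$ and $f$ using \eqref{sup} and Lemma~\ref{mean}. This completes the proof of \eqref{Qerror}. Thus $Q_t$ and $m_t$ can be estimated with any inverse polynomial mean error at the stated cost.

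{\em Construction of $\widehat H$.} Following \eqref{HM}, put $\widetilde H:=\widehat Q|_{x^\perp}+t(\tr\widehat Q)I$. Let $c$ be the smallest of the numbers $2^{-k}\|\widetilde H\|_F$, $0\le k\le K$, for which $\widetilde H+cI\ge0$. Set $\widehat H:=\widetilde H+cI$. Since $H_t\ge0$, we have $c\le2\|\widetilde H-H_t\|+2^{-K}\|\widetilde H\|_F$. As $\E\|H_t\|\lesssim1$, the required bound holds for suitable $m$ and $K$. The construction commutes in law with the unitary maps fixing $x$, which proves the invariance.

{\em Construction of $\widehat b$.} Let $e$ run through a real orthonormal basis of $\C^N$, and let $0<\beta\le1/(2\sqrt{t_0})$. By Taylor's formula, Lemma~\ref{env}\,a) and Lemma~\ref{mean},
$$\E\Bigl|\beta^{-1}\bigl(m_t(x+\beta\sqrt t\,e)-m_t(x)\bigr)-\sqrt t\,dm_t(x)(e)\Bigr|\lesssim\beta .$$
Estimate both values of $m_t$ with mean error $\beta^2$. This yields $\sqrt t\,dm_t(x)$, and hence $\sqrt t\,\partial M_t(x)$, with mean error $\lesssim\beta$. It remains to take $\beta=\delta\,(nB/\eta)^{-c'}$ with a large constant $c'$.
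\end{proof}

\begin{proposition}[Density and flux]\label{rates}
Assume $i)$ and $ii)$, and let $t\le t_0$ and $0<\delta\le1/(2n)$. At any $x\in\Sp$ one can compute random numbers $\widehat\rho\ge0$ and $\widehat J_1,\ldots,\widehat J_{N^2}$ such that
$$\int\E|\widehat\rho-\rho_t|\lesssim\delta,\qquad\int\E|\widehat J_a-\sqrt t\,J_{a,t}|\lesssim\delta .$$
The number of evaluations is polynomial as in Proposition~\ref{estimate}. So is the number of operations under $iii)$. In general the latter is at most $2^n$ times larger.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{estimate} independently to each $f_i$, and put
$$\widetilde\rho:=\D(\widehat H_1,\ldots,\widehat H_n),\qquad \widetilde J_a:=\sum_i\D\bigl(\theta_a\odot\widehat b_i,(\widehat H_j)_{j\ne i}\bigr).$$
Write $H_j:=H_{j,t}$, $b_j:=\sqrt t\,\partial M_{j,t}$ and $H_j':=H_j+\|\widehat H_j-H_j\|\,I$. Expanding and using \eqref{mono}, we obtain
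$$|\widetilde\rho-\rho_t|\le\D(H_1',\ldots,H_n')-\D(H_1,\ldots,H_n).$$
At each $x$, the data attached to different indices are independent. So by multilinearity and \eqref{mass}, the integral of the expectation of the right side is at most $(1+\delta)^n-1$. In the same way, the error in the $i$-th term of $\widetilde J_a$ is at most
$$\|\widehat b_i-b_i\|\,\D\bigl(I,(H_j')_{j\ne i}\bigr)+\|b_i\|\Bigl(\D\bigl(I,(H_j')_{j\ne i}\bigr)-\D\bigl(I,(H_j)_{j\ne i}\bigr)\Bigr).$$
Lemmas~\ref{mean} and \ref{env} give $\E\|b_i\|\lesssim1$, so this contributes $\lesssim\delta$.

In general we take $\widehat\rho:=\widetilde\rho$ and $\widehat J_a:=\widetilde J_a$, computed by the formula
$$n!\,\D(R_1,\ldots,R_n)=\sum_{S\subseteq\{1,\ldots,n\}}(-1)^{n-|S|}\det\sum_{j\in S}R_j .$$

Under $iii)$ we use a random determinant estimator instead, in the manner of Barvinok \cite{Ba}. Put $w_j:=\tr\widehat H_j$. Compute a Cholesky decomposition $\widehat H_j=\sum_kl_k\odot l_k$ in a fresh uniformly random orthonormal basis. Choose $k$ with probability $\|l_k\|^2/w_j$ and set $r_j:=\sqrt{w_j}\,l_k/\|l_k\|$, or $r_j:=0$ if $w_j=0$. The conditional mean of $r_j\odot r_j$ is $\widehat H_j$. Substituting these forms for the $\widehat H_j$ gives conditionally unbiased estimators of $\widetilde\rho$ and $\widetilde J_a$, which are computed by \eqref{rankone}. Let $\widehat\rho$ and $\widehat J_a$ be the averages of $\lceil\delta^{-2}\rceil$ conditionally independent trials. It suffices to show that the conditional quadratic mean of one trial has expectation $\lesssim1$.

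By invariance, $\E\tr H_j$ does not depend on $x$. By \eqref{mass} it equals $n$, so $\E w_j\le n(1+\delta)$. Also by invariance, given only the $w_j$, the lines $\C r_j$ are independent and uniform. Let $v_k$ be the Gram determinant of $k$ independent uniform unit vectors in $\C^n$. It is a product of independent Beta variables with parameters $(j,n-j)$, for $n-k<j\le n$, the last one being the constant $1$. Hence, for $k\in\{n-1,n\}$,
$$\E v_k^2=\prod_{j=n-k+1}^n\frac{j(j+1)}{n(n+1)}\le(n+1)\Bigl(\frac{n!}{n^k}\Bigr)^2 .$$
One trial for $\widetilde\rho$ equals $v_n\prod_jw_j/n!$. Conditioning on the $w_j$ and using Jensen's inequality, we find that its conditional quadratic mean has expectation at most
$$\frac{(\E v_n^2)^{1/2}}{n!}\prod_j\E w_j\le\sqrt{n+1}\,(1+\delta)^n .$$
One trial for the $i$-th term of $\widetilde J_a$ has modulus at most $\|\widehat b_i\|\,v_{n-1}\prod_{j\ne i}w_j/n!$. Since $\widehat b_i$ is independent of the other factors, the same argument gives the bound $\sqrt{n+1}\,(1+\delta)^{n-1}\E\|\widehat b_i\|\lesssim1$.
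\end{proof}

Multiplying one $u_i$ by a positive constant multiplies $\widehat\rho$ and all the $\widehat J_a$ by that constant. We shall use only their ratios. Thus $\log|f_i|$ may be used in place of $u_i$, and the degrees need not be known.

\section{Markov's approach to solving}

Sampling by undoing a Gaussian smoothing is the principle of diffusion samplers \cite{So}. Here the velocity $J_{a,t}/\rho_t$ is known only in mean. We therefore move mass by small random jumps, as in the upwind scheme for a transport equation. This makes the error linear in the flux.

The algorithm has two parameters, $0<\kappa\le1/(2n)$ and $0<t_*<t_0$. Put
$$\Lambda:=\kappa^{-2},\qquad\delta:=\kappa^4,\qquad h:=\kappa^3/N^2 .$$

\begin{enumerate}
\item Draw $x$ uniformly on $\Sp$ and set $t:=t_0$.
\item While $t>t_*$, do the following.
\begin{itemize}
\item Compute $\widehat\rho$ and the $\widehat J_a$ at $(x,t)$ by Proposition~\ref{rates}, with fresh randomness.
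\item Let $\lambda_a$ be the point of $[-\Lambda,\Lambda]$ nearest to $\widehat J_a/\widehat\rho$. If $\widehat\rho=0$, let $\lambda_a:=0$.
\item Choose at most one index, the index $a$ having probability $h|\lambda_a|/\kappa$. If $a$ is chosen, replace $x$ by $\exp\bigl(\operatorname{sgn}(\lambda_a)\,\kappa\sqrt t\,Y_a\bigr)x$.
\item Replace $t$ by $(1-h)t$.
\end{itemize}
\item Return the class of $x$ in $\PP^n$.
\end{enumerate}

The probabilities add up to at most $N^2h\Lambda/\kappa=1$. For fixed $f$, let $\mathcal K_t$ be the action of one pass through the loop on densities on $\Sp$. It is a Markov operator, hence a contraction of $L^1$.

\begin{lemma}[One step]\label{step}
We have $\E\|\mathcal K_t\rho_t-\rho_{(1-h)t}\|_1\lesssim h\kappa$.
\end{lemma}

\begin{proof}
Put $s:=\kappa\sqrt t$, $\rho:=\rho_t$, $j_a:=\sqrt t\,J_{a,t}$ and $S_a\varphi:=\varphi\circ e^{sY_a}$. For a real function $j$ with positive and negative parts $j_\pm$, define
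$$\Phi_a(j):=(S_a^{-1}-1)j_++(S_a-1)j_- .$$
Counting the mass that arrives and the mass that leaves gives
$$\mathcal K_t\rho=\rho+\frac h\kappa\sum_a\E\bigl[\Phi_a(\rho\lambda_a)\mid f\bigr].$$
We compare this with $\rho_{(1-h)t}$ in three stages.

{\em Replacing $\rho\lambda_a$ by $j_a$.} We have $\|\Phi_a(j)-\Phi_a(j')\|_1\le2\|j-j'\|_1$. Let $\pi(j,r)$ be the point of $[-\Lambda r,\Lambda r]$ nearest to $j$. This function is $1$-Lipschitz in $j$ and $\Lambda$-Lipschitz in $r\ge0$. Moreover $\widehat\rho\lambda_a=\pi(\widehat J_a,\widehat\rho)$ and $|\pi(j,r)-j|\le j^2/(\Lambda r)$. Hence
$$|\rho\lambda_a-j_a|\le|\widehat J_a-j_a|+2\Lambda|\widehat\rho-\rho|+\frac{j_a^2}{\Lambda\rho}.$$
By Proposition~\ref{rates} and Theorem~\ref{transport}, this replacement has expected cost $\lesssim(h/\kappa)(\Lambda\delta+1/\Lambda)=2h\kappa$.

{\em Replacing $\Phi_a(j_a)$ by $-sY_aj_a$.} With $\Delta_a:=S_a-2+S_a^{-1}$, we have
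$$\Phi_a(j)=-\tfrac12(S_a-S_a^{-1})j+\tfrac12\Delta_a|j| .$$
For smooth $j$, the first term differs from $-sY_aj$ by at most $\frac12s^2\|Y_a^2j\|_1$ in $L^1$. For the second term we use a discrete form of Kato's inequality: $\Delta_a|j|\ge-|\Delta_aj|$ pointwise. Since $\int\Delta_a|j|=0$, it follows that
$$\bigl\|\Delta_a|j|\bigr\|_1\le2\|\Delta_aj\|_1\le2s^2\|Y_a^2j\|_1 .$$
By Theorem~\ref{transport}, this replacement has expected cost $\lesssim(h/\kappa)\,s^2\,t^{-1}=h\kappa$.

{\em The time step.} We have arrived at
$$\rho-\frac h\kappa\,s\sum_aY_aj_a=\rho_t-ht\,\partial_t\rho_t .$$
By the bound on $\partial_t^2\rho_t$, its distance to $\rho_{(1-h)t}$ is $\lesssim h^2\le h\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t_1\le t_*$ be the final value of $t$, and let $\nu$ be the density of the final point given $f$. The loop is executed at most $1+h^{-1}\log(t_0/t_*)$ times. Proposition~\ref{ends}, Lemma~\ref{step} and the contraction property give
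$$\E\|\nu-\rho_{t_1}\|_1\le\frac\eta4+\Bigl(\frac{nB}\eta\Bigr)^{c}\kappa\bigl(1+\log(t_0/t_*)\bigr)$$
for an absolute constant $c$. Theorem~\ref{transport} gives $\E\,W(\rho_{t_1}\sigma,\mu_f)\lesssim\sqrt{t_*}$. Choose
$$t_*:=\varepsilon^2\,(nB/\eta)^{-c_1},\qquad \kappa:=\frac{(nB/\eta)^{-c_2}}{\log(1/\varepsilon)},$$
with first $c_1$ and then $c_2$ large enough. Then $\E\|\nu-\rho_{t_1}\|_1\le\eta/2$ and $\E\,W(\rho_{t_1}\sigma,\mu_f)\le\varepsilon\eta/2$.

Given $f$, couple $x$ maximally with a point $x'$ of law $\rho_{t_1}\sigma$, and couple $x'$ optimally with a point $\zeta$ of law $\mu_f$. The event $x\ne x'$ has probability at most $\eta/4$. By Markov's inequality, the event $\dist(x',\zeta)>\varepsilon$ has probability at most $\eta/2$.

Finally, $1/h$, $1/\delta$ and $\log(t_0/t_*)$ are bounded by polynomials in $nB\log(1/\varepsilon)/\eta$. So Proposition~\ref{rates} gives the cost bounds.
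\end{proof}

\section{Application: Systems given by straight-line programs}

Let $g_1,\ldots,g_n$ be arbitrary non-constant forms in $n+1$ variables, computed by a straight-line program of length $L$.

\begin{corollary}[Rigid model]\label{rigid}
Let $\Omega_1,\ldots,\Omega_n$ be independent Haar distributed unitary matrices, and put $f_i:=g_i\circ\Omega_i$. With probability at least $1-\eta$, a point within $\varepsilon$ of a zero of $f$ is computed in
$$L\cdot\bigl(n\log(1/\varepsilon)/\eta\bigr)^{O(1)}$$
operations.
\end{corollary}

\begin{proof}
Hypotheses $i)$ and $iii)$ hold, and one evaluation costs $O(L+n^2)$ operations.
\end{proof}

The same argument applies when each equation is a non-constant form in any number of variables, evaluated at its own independent standard Gaussian linear forms. This includes the Gaussian branching programs of \cite{BCL}, and no estimate of $\Gamma$ is needed.

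To obtain an approximate zero in Smale's sense, we use the projective $\gamma$-Theorem \cite[Ch.~14]{BCSS}. It provides an absolute constant $0<c_0\le1/4$ with the following property: if $\zeta$ is a simple zero of $f$ and $\dist(x,\zeta)\max\{1,\gamma(f,\zeta)\}\le c_0$, then the projective Newton iterates of $x$ converge quadratically to $\zeta$ from the first step. For a single form and a smooth point $y\in\Sp$ of its zero set, put
$$\gamma(g,y):=\sup_{k\ge2}\left(\frac{\|D^kg(y)\|}{k!\,\|Dg(y)\|}\right)^{1/(k-1)}.$$
Let $\Gamma^2:=\sum_i\E\,\gamma(g_i,y_i)^2$, where $y_i$ is uniform on $V(g_i)$. This $\Gamma$ is at most the one in \eqref{bcl}, which is defined with Frobenius norms.

\begin{corollary}[Approximate zeros]\label{approx}
In the situation of Corollary~\ref{rigid}, let the $g_i$ be square-free of degree at least $2$. Given $\gamma_0\ge2$, one computes in
$$L\cdot\bigl(n\log\gamma_0/\eta\bigr)^{O(1)}$$
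operations a point which is an approximate zero of $f$ with probability at least $1-\eta-\operatorname{Prob}\{\gamma(f,\zeta)>\gamma_0\}$, where $\zeta$ has law $\mu_f$ given $f$. In particular, given $\Gamma_0\ge\max\{2,\Gamma\}$, an approximate zero is found with probability at least $1-2\eta$ in $L\cdot(n\log\Gamma_0/\eta)^{O(1)}$ operations.
\end{corollary}

\begin{proof}
For the first assertion, apply Theorem~\ref{main} with $\varepsilon=c_0/\gamma_0$.

For the second, let $\chi$ be the norm of the pseudo-inverse of the Jacobian matrix of $f$ at $\zeta$, after scaling its rows to unit length. Lairez \cite{La20} proves that each $\Omega_i\zeta$ is uniform on $V(g_i)$, that $\E\chi^2\le6n^2$, and that
$$\gamma(f,\zeta)\le\chi\,\Bigl(\sum_i\gamma(g_i,\Omega_i\zeta)^2\Bigr)^{1/2}.$$
By the Cauchy--Schwarz inequality, $\E\,\gamma(f,\zeta)\le3n\Gamma$. Take $\gamma_0:=3n\Gamma_0/\eta$ and apply Markov's inequality.
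\end{proof}

Thus, for fixed $\eta$, the cost in the rigid model is polynomial in $n$, in the length of the program, and in the number of correct digits required by the $\gamma$-Theorem. This is the target set in the Introduction.

\begin{example}
Let $n=2$ and $d=2^k\ge4$, and take
$$g_1=g_2:=(X_1-X_0)^2X_0^{d-2}-X_2^d .$$
This square-free form has a program of length $O(k)$. Consider the part of its curve where $X_0=1$ and $|X_2|\le1/2$. It carries at least a constant times $1/d$ of the area. There the gradient is $O(2^{-d/2})$, while the second derivative with respect to $X_1$ equals $2$. So $\Gamma$ is at least a constant times $2^{d/2}/\sqrt d$, and the bound \eqref{bcl} is doubly exponential in $k$. Corollary~\ref{rigid} gives $m$ correct digits of a zero in $k\,(m/\eta)^{O(1)}$ operations.
\end{example}

We finish with systems that are only slightly random, or not random at all.

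\begin{corollary}[Smoothed and worst-case systems]\label{smoothed}
Let $0<\tau\le1/2$.
\begin{itemize}
\item[a)] Let $f_i:=g_i\circ(I+\tau G_i)$, with independent standard Gaussian matrices $G_i$. Then Theorem~\ref{main} applies with $B=\tau^{-2}+n+1$.
\item[b)] For every system $g$, using $(n/\tau\eta)^{O(1)}$ evaluations, one finds with probability at least $1-\eta$ a point within distance $\tau$ of each hypersurface $V(g_i)$.
\end{itemize}
\end{corollary}

\begin{proof}
In a), the current $\E[f_i=0]/d_i$ is $dd^cU_t$, where $U_t$ is built from $g_i$ and $t=\tau^2$. On almost every complex line parallel to a given unit vector, $\partial_\lambda\bar\partial_\lambda u$ consists of at most $d_i$ atoms of mass $\pi/d_i$. The one-dimensional Gaussian density is at most $1/(\pi t)$. Hence $Q_t\le t^{-1}I$, and \eqref{HM} gives $H_t\le(t^{-1}+N)I$.

For b), draw the $G_i$ and apply a) with perturbation size $\tau':=\tau\eta/(10nN)$, accuracy $\tau/2$ and failure probability $\eta/2$. With probability at least $1-\eta/2$, all the $\|G_i\|$ are at most $2nN/\eta$. In that case every zero $\zeta$ of the perturbed system is within $\tau/2$ of the point $(I+\tau'G_i)\zeta$ of $V(g_i)$.
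\end{proof}

In Corollary~\ref{smoothed} the number of evaluations is polynomial, but our bound on the other operations carries the factor $2^n$ of Theorem~\ref{main}. This factor comes only from the Hermitian mixed discriminants in Proposition~\ref{rates}. Chen and Liu \cite{CL} recently gave a randomized approximation scheme for mixed discriminants of rational positive semidefinite matrices. A Hermitian version of it is the natural way to remove the factor, but we have not carried this out.

\end{document}
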